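\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\init}{in}
\newcommand{\C}{\mathcal{C}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Toric degenerations of Grassmannians\\ from non-hexagonal plabic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

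\begin{document}
\maketitle

\begin{abstract}
Every plabic graph for $\Gr(k,n)$ determines a Gr\"obner degeneration of the Grassmannian and a Newton--Okounkov polytope. We classify, for all $n$, the plabic graphs for which this degeneration of $\Gr(3,n)$ is toric. They are exactly the graphs that avoid one pattern of three face labels, which we call a hexagon. The same condition characterizes when the Pl\"ucker variables form a Khovanskii basis, when the Rietsch--Williams polytope is integral, and when it has the integer decomposition property. For arbitrary $k$ we prove that a hexagonal minor forces a non-integral polytope, and that every graph whose labels are unions of at most two cyclic intervals gives a toric degeneration.
\end{abstract}

\section{Introduction}

A toric degeneration replaces a projective variety by a toric one with the same Hilbert polynomial, so that questions about the variety become questions about a polytope \cite{An}. For an embedded variety one looks for weights whose initial ideal is prime and binomial. Equivalently, one looks for a valuation of full rank for which the coordinates are a Khovanskii basis \cite{KM}.

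\medskip

For $\Gr(2,n)$ the answer is complete: each maximal cone of the tropical Grassmannian works \cite{SS}. For $k\ge3$ this fails, and there are two main combinatorial sources of candidates. The first is matching fields. Clarke and Mohammadi \cite{CM} showed that block diagonal matching fields give toric degenerations, and further families appear in \cite{HO,Mak}. Mohammadi and Shaw \cite{MS} isolated a hexagonal obstruction. They proved that it is the only one for $\Gr(3,n)$, provided that the toric ideal is generated by quadrics. The computations of Bruns and Conca \cite{BC} with reverse lexicographic orders show that this proviso cannot be dropped for $n=8$.

The second source is plabic graphs. Rietsch and Williams \cite{RW} attach to each such graph $G$ a valuation and a rational polytope $\Delta_G$. The degeneration in the Pl\"ucker embedding can be toric only if $\Delta_G$ is integral. Integrality holds for $k=2$, and for $32$ of the $34$ graphs for $\Gr(3,6)$ \cite{BFFHL,RW}. It also holds for some special graphs that yield Gelfand--Cetlin or FFLV polytopes \cite{RW,FF,Sch}. On the other side, Bossinger \cite{Bos} exhibited a class of graphs with non-integral polytopes. To our knowledge, no criterion valid for all $n$ was known for any $k\ge3$.

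\medskip

In this work we give such a criterion for $k=3$. Cut the circle $\ZZ/n$ into three consecutive arcs $A$, $B$, $C$, and write $A^\circ$ for $A$ without its last point. We call $G$ \emph{hexagonal} if, for some such cut, it has face labels in each of
\[
A^\circ\times B\times B,\qquad B^\circ\times C\times C,\qquad C^\circ\times A\times A .
\]
Our main result, Theorem~\ref{thm:main}, says that $G$ gives a toric degeneration of $\Gr(3,n)$ if and only if it is not hexagonal, and that this happens if and only if $\Delta_G$ is integral. Thus for plabic graphs the hexagon is the only obstruction, with no hypothesis on the generators of the toric ideal. The block diagonal degenerations of $\Gr(3,n)$ are a special case (Example~\ref{ex:block}). For $4\le k\le n-4$ we obtain a necessary condition and a sufficient condition, but not a classification.

\medskip

Like \cite{CM}, we work with tableaux and modify them two columns at a time. There is no normal form to aim for, so we proceed in two steps. We first show that every value of the valuation becomes the value of a tableau once enough frozen columns are added. We then remove the frozen columns one at a time, by an argument modelled on augmenting paths in matching theory. The description of the value semigroup by Jensen, King and Su \cite{JKS3} supplies the paths.

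\medskip

In \S\ref{sec:prelim} we recall the valuation and the results that we cite. The combinatorial work is done in \S\ref{sec:tab}, whose main statements are Lemma~\ref{lem:three} and Proposition~\ref{prop:remove}. In \S\ref{sec:three} we prove the classification, together with the obstruction for all $k$ (Proposition~\ref{prop:minor}). In \S\ref{sec:higher} we treat graphs whose labels have at most two intervals (Theorem~\ref{thm:two}).

\section{Preliminaries}\label{sec:prelim}

We work over $\CC$, assume $2\le k\le n-2$, and identify $[n]=\{1,\dots,n\}$ with $\ZZ/n$. A statement in square brackets stands for $1$ if it is true and for $0$ otherwise.

\subsection{Plabic graphs and their valuations}

Two $k$-subsets $I,J$ are \emph{weakly separated} if there are no four cyclically ordered elements lying alternately in $I\setminus J$ and $J\setminus I$. The maximal weakly separated collections are the sets of face labels of the reduced plabic graphs for $\Gr(k,n)$ \cite{OPS}. We fix such a graph $G$ and use only its collection $\C$, whose members we call \emph{faces}. The $n$ cyclic intervals of size $k$ are always faces, and are called \emph{frozen}.

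Rietsch and Williams define a valuation $\mathrm{val}_G$ on the Pl\"ucker algebra by taking lowest terms in the network chart of $G$. For $f\ne0$ homogeneous of degree $d$, put $\nu(f)=(d,\mathrm{val}_G(f))$. These values form a semigroup $\Gamma_G$, and $\Delta_G$ is the closed convex hull of the points $\mathrm{val}_G(f)/d$. We write $\nu(I)$ for the value of the Pl\"ucker variable $P_I$. The Pl\"ucker variables are a \emph{Khovanskii basis} if the $\nu(I)$ generate $\Gamma_G$. We denote by $\init_G(I_{k,n})$ the initial ideal of the Pl\"ucker ideal for the weighting matrix with columns $\nu(I)$.

\begin{theorem}[\cite{RW}]\label{thm:RW}
The body $\Delta_G$ is a rational polytope, and its lattice points are the $\mathrm{val}_G(P_I)$. Moreover $\nu(I)=\bigl(1,(\kappa(J,I))_{J\in\C}\bigr)$, where
\[
\kappa(J,I)=\max_{0\le m\le n}\bigl(|I\cap[m]|-|J\cap[m]|\bigr).
\]
\end{theorem}

The literature also uses the opposite convention, which is obtained from ours by the reflection $i\mapsto n+1-i$. This reflection permutes the collections $\C$.

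\begin{definition}\label{def:hex}
Let $k=3$. The graph $G$ is \emph{hexagonal} if there are integers $r<s<t<r+n$ and three faces having, modulo $n$,
\begin{itemize}
\item one element in $(r,s)$ and two in $(s,t]$;
\item one element in $(s,t)$ and two in $(t,r+n]$;
\item one element in $(t,r+n)$ and two in $(r,s]$.
\end{itemize}
\end{definition}

\begin{example}
For $n=6$ the three faces are $134,356,125$ up to rotation, and the remaining non-frozen face is then $135$. This gives two hexagonal collections, matching the two non-integral polytopes in \cite{RW}.
\end{example}

\subsection{Lifts}

A \emph{lift} of a $k$-subset $I$ is an increasing sequence $X=(x_j)_{j\in\ZZ}$ that lists the integers with residue in $I$. So $x_{j+k}=x_j+n$, and we write $X=(x_1,\dots,x_k)$. Any two lifts of $I$ differ by a power of the shift $(\sigma X)_j=x_{j+1}$. The \emph{standard} lift has $x_1,\dots,x_k\in[n]$. We order lifts componentwise. If $h_X(m)=\max\{j:x_j\le m\}$, then $X\le Y$ means $h_X\ge h_Y$. A lift of a face is a \emph{face lift}.

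The frozen lift with entries $m,m+1,\dots,m+k-1$ starting in position $j$ is below $X$ exactly when $x_j\ge m$. If $J$ and $J_0=[k]$ are given their standard lifts and $X$ is any lift of $I$, then
\begin{equation}\label{eq:count}
\kappa(J,I)=\sum_{a\in\ZZ}\bigl([\sigma^aJ_0\le X]-[\sigma^aJ\le X]\bigr).
\end{equation}

\subsection{Modules}

Let $R=\CC[[z]]$. A \emph{module} $M$ consists of free $R$-modules $M(i)$ of finite rank, for $i\in\ZZ/n$, with maps $\xi_i\colon M(i-1)\to M(i)$ and $\eta_i\colon M(i)\to M(i-1)$ such that $\xi\eta=\eta\xi=z$ and $\xi^k=\eta^{n-k}$. Its rank is the common rank of the $M(i)$. The module $M_I$ has $M_I(i)=R$, with $(\xi_i,\eta_i)=(1,z)$ for $i\in I$ and $(z,1)$ otherwise. Following \cite{JKS2}, let $\kappa(J,M)$ be the codimension of $\Hom(M_J,M)$ in $\Hom_R(M_J(0),M(0))$, and put $\nu(M)=\bigl(\rk M,(\kappa(J,M))_{J\in\C}\bigr)$. Then $\nu(M_I)=\nu(I)$.

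\begin{theorem}[{\cite{JKS1}, \cite[\S\S1.5--1.7]{JKS3}}]\label{thm:JKS}
\leavevmode
\begin{enumerate}
\item[(a)] The modules of rank one are the $M_I$, and the indecomposable projective modules are those with $I$ frozen.
\item[(b)] A module $M$ has $\Ext^1(M_J,M)=0$ for all $J\in\C$ if and only if it is a direct sum of modules $M_J$ with $J\in\C$.
\item[(c)] The semigroup $\Gamma_G$ is the set of all $\nu(M)$. It consists of the lattice points in the cone over $\Delta_G$, and the $\nu(J)$ with $J\in\C$ are a basis of the lattice.
\end{enumerate}
\end{theorem}

Let $W_0\to M$ be a map from a sum of modules $M_J$, $J\in\C$, through which every map from such an $M_J$ factors. By (a) and (b) it fits in an exact sequence
\begin{equation}\label{eq:pres}
0\longrightarrow W_1\longrightarrow W_0\longrightarrow M\longrightarrow0,
\end{equation}
where $W_1$ is a sum of the same kind. Every exact sequence with $W_0,W_1$ of this kind stays exact under $\Hom(M_J,-)$ for $J\in\C$. So $\nu(M)=\nu(W_0)-\nu(W_1)$ by the snake lemma.

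We also use the grading $\deg\xi=n-k$, $\deg\eta=k$. A lift $X$ of $I$ gives a graded version $M_X$ of $M_I$, whose generator at $i$ has degree $nh_X(i)-ki$. The maps $M_X\to M_Y$ of degree zero vanish unless $X\le Y$. In that case they are the scalar multiples of the map which is $z^{h_X(i)-h_Y(i)}$ at $i$.

\section{Plabic tableaux}\label{sec:tab}

A \emph{tableau} $T$ is a multiset of $k$-subsets, called its columns, and $\nu(T)$ is the sum of their values. We write $T\equiv T'$ if $\nu(T)=\nu(T')$, and we often specify columns by lifts. By \eqref{eq:count}, we have $X_1\cdots X_d\equiv Y_1\cdots Y_d$ whenever
\begin{equation}\label{eq:test}
\textstyle\sum_i[E\le X_i]=\sum_i[E\le Y_i]\quad\text{for every face lift }E.
\end{equation}

\subsection{Quadratic relations}

\begin{lemma}\label{lem:swap}
Let $F$ be a face lift and $j<l<j+k$. Split the positions into the blocks $\{j+1,\dots,l\}$ and $\{l+1,\dots,j+k\}$. Call a lift $X$ \emph{split} if $x_j<f_{j+1}$ and $x_l<f_{l+1}$.
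\begin{enumerate}
\item[(a)] A split face lift $E$ has entries $e_m>f_m$ in at most one block.
\item[(b)] If $X,Y\ge F$ are split, and $X',Y'$ arise by exchanging their entries in one block, then $XY\equiv X'Y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The periodic function $h_E-h_F$ is nonnegative at $f_{j+1}-1$ and $f_{l+1}-1$. It is negative at $f_m$ if $e_m>f_m$. If this happens in both blocks, the function falls, rises, falls and rises within one period. This contradicts weak separation.

(b) A face lift $E$ below any of $X,Y,X',Y'$ is split. By (a), one of its blocks is below that of $F$, hence below that of all four lifts. So only the other block decides which of them lie above $E$, and \eqref{eq:test} holds.
\end{proof}

\begin{lemma}\label{lem:three}
Let $k=3$ and let $G$ be non-hexagonal. Let $F=(\alpha,\beta,\gamma)$ be a face lift, and let
\[
X=(\alpha,b_1,c_1),\qquad Y=(a_2,\beta,c_2),\qquad Z=(a_3,b_3,\gamma)
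\]
be lifts above $F$. Then $\nu(XYZ)-\nu(F)$ is the value of a tableau.
\end{lemma}

\begin{proof}
The hypotheses are symmetric under shifting the three positions cyclically.

\textbf{Case 1.} $a_3<\beta$, or $b_1<\gamma$, or $c_2<\alpha+n$. By symmetry let $a_3<\beta$. Two uses of Lemma~\ref{lem:swap}(b) give
\[
XZ\equiv(a_3,b_1,c_1)(\alpha,b_3,\gamma),\qquad (\alpha,b_3,\gamma)\,Y\equiv F\,(a_2,b_3,c_2).
\]

\textbf{Case 2.} $a_2<\beta\le a_3<b_3<\gamma\le b_1<c_1<\alpha+n\le c_2$. The meet and the join of $X$ and $Y$ are $(\alpha,\beta,c_1)$ and $(a_2,b_1,c_2)$. Lemma~\ref{lem:swap}(b) gives $(\alpha,\beta,c_1)\,Z\equiv F\,(a_3,b_3,c_1)$. So we are done if $XY\equiv(X\wedge Y)(X\vee Y)$.

Otherwise, by \eqref{eq:test}, some face lift $E\le X\vee Y$ is below neither $X$ nor $Y$. Then $e_1<\beta<e_2$, and at least one of $e_1>\alpha$ and $e_3>c_1$ holds. Lemma~\ref{lem:swap}(a) for the blocks $\{2\},\{3,4\}$ forces $e_2\ge\gamma$. For the blocks $\{2,3\},\{4\}$ it forces $e_3>c_1$. So $E$ has one element in $(b_3,c_1)$ and two in $(c_1,a_2+n]$. If the pairs $Y,Z$ and $Z,X$ also fail in this way, then $G$ is hexagonal with $(r,s,t)=(a_2,b_3,c_1)$.
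\end{proof}

\subsection{Inequalities and trees}

Here $k$ is arbitrary. Call $i$ an \emph{end} of $I$ if $i\in I$ and $i+1\notin I$. For faces with end $i$, write $J\le_iJ'$ if their lifts with first entry $i$ satisfy $J\le J'$. For a lattice vector $u=\sum_{J\in\C}g_J\,\nu(J)$ and $U\subseteq\C$, put $g_U(u)=\sum_{J\in U}g_J$. The inequalities below are a form of the superpotential inequalities of \cite{RW,JKS3}.

\begin{lemma}\label{lem:hall}
In \eqref{eq:pres}, the summands $M_J$ of $W_1$ with end $i$ can be matched injectively to summands $M_{J'}$ of $W_0$ with $J\le_iJ'$. Hence $g_U\ge0$ on $\Gamma_G$ for every up-set $U$ of $\le_i$.
\end{lemma}

\begin{proof}
Since $M$ is free over $R$, the map $W_1/zW_1\to W_0/zW_0$ is injective, and so it is injective on socles. The socle of $M_J/zM_J$ is one-dimensional at each end of $J$ and zero elsewhere. If $J$ and $J'$ have end $i$, a generator of $\Hom(M_J,M_{J'})$ is nonzero modulo $z$ at $i$ exactly when $J\le_iJ'$. A nonzero term in a maximal minor of the map of socles at $i$ gives the matching.
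\end{proof}

\begin{lemma}\label{lem:tree}
For every lift $X$ there is a finite tree, with vertices and edges labelled by face lifts below $X$, that has the following property. For each face lift $E\le X$, the vertices and edges with label $\ge E$ form a nonempty subtree.
\end{lemma}

\begin{proof}
Let $F_v$, for $v\in V$, be the largest lifts below $X$ of the faces of $G$. In \eqref{eq:pres} take $W_0=\bigoplus_vM_{F_v}\to M_X$. The kernel is graded, and it is a graded direct sum $\bigoplus_\varepsilon M_{F_\varepsilon}$ for some face lifts $F_\varepsilon$. Indeed, if $\pi\iota$ is the identity of $M_J$, then some homogeneous components of $\pi$ and $\iota$ compose to a nonzero scalar.

Record the map $M_{F_\varepsilon}\to W_0$ by a vector $w_\varepsilon\in\CC^V$. Take maps of degree zero from $M_E$ in \eqref{eq:pres}. This shows that $\{w_\varepsilon:F_\varepsilon\ge E\}$ is a basis of the space $Z_E$ of vectors with sum zero supported on $\{v:F_v\ge E\}$.

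The space $Z_{F_\varepsilon}$ is spanned by differences of two unit vectors. One of these involves $w_\varepsilon$ when expanded in the basis of $Z_{F_\varepsilon}$. Replacing $w_\varepsilon$ by it preserves the basis property for every $E$. Do this for each $\varepsilon$ in turn, and view the differences as edges. The basis property then says that the edges with label $\ge E$ form a spanning tree on the vertices with label $\ge E$. A sufficiently small $E$ shows that the whole graph is a tree.
\end{proof}

We note two consequences. First, each subtree has one more vertex than it has edges, so \eqref{eq:test} gives
\begin{equation}\label{eq:tree}
\nu(X)=\sum_v\nu(F_v)-\sum_\varepsilon\nu(F_\varepsilon).
\end{equation}
Second, fix an edge with label $F$ and a position $j$ with $x_j>f_j$. Taking $E$ frozen, we see that the labels whose $j$th entry exceeds $f_j$ form a nonempty subtree. It avoids the edge, so it lies on one side of it, which we call the \emph{side of $j$}. If $x_j\ge f_{j+1}$, some vertex label has $j$th entry at least $f_{j+1}$. Therefore
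\begin{equation}\label{eq:side}
\text{if $x_j\ge f_{j+1}$, then $j$ and $j+1$ have the same side.}
\end{equation}

\subsection{Removing a frozen column}

For the rest of this section $k=3$ and $G$ is non-hexagonal. Our goal is the following.

\begin{proposition}\label{prop:remove}
Let $T$ be a tableau and $\Phi$ a frozen face. If $\nu(T)-\nu(\Phi)\in\Gamma_G$, then $\nu(T)-\nu(\Phi)$ is the value of a tableau.
\end{proposition}

Definition~\ref{def:hex}, the test \eqref{eq:test} and the preceding lemmas are invariant under rotation. So we use the indices $0,\dots,n-1$ and take $\Phi=\{0,n-2,n-1\}$.

A \emph{pivot} is a set $\{0,b,c\}$ with $2\le b<c$. We identify it with the pair $(b,c)$ and order pairs componentwise. A \emph{chord} is a pivot that is a face. The largest chord is $\Phi$. Weak separation and Lemma~\ref{lem:swap}(a) give two rules.
\begin{itemize}
\item[(W1)] There are no chords $(b,c)$, $(b',c')$ with $b<b'<c<c'$.
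\item[(W2)] If $\{1,d,e\}$ is a face with $1<d<e\le n-1$, then every chord is $\ge(d,e)$.
\end{itemize}

\begin{definition}
Let $(\beta,\gamma)\le(\beta',\gamma')$ be distinct chords. A column $X=\{x_1<x_2<x_3\}$ \emph{carries the arrow} with tail $(\beta,\gamma)$ and head $(\beta',\gamma')$ in each of the following cases.
\begin{itemize}
\item[] \textbf{Type 1.} $x_1<\beta$ and $(\beta',\gamma')\le(x_2,x_3)$.
\item[] \textbf{Type 2.} $\beta=\beta'\le x_1<x_2<\gamma<\gamma'\le x_3$.
\item[] \textbf{Type 3.} $x_2<\beta<\beta'\le x_3<\gamma=\gamma'$.
\end{itemize}
A \emph{route} in $T$ consists of a column $A$ that is a pivot and a sequence of arrows, each with a chosen type and a chosen carrier in $T$. The first tail is $\le A$, every other tail is below the preceding head, and the last head is $\Phi$. The sequence may be empty if $A=\Phi$. A route is \emph{reduced} if no head is $\le A$.
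\end{definition}

Any route can be reduced by dropping some initial arrows. Note that heads of types 1 and 2 are $\le(x_2,x_3)$, and that type 3 depends only on $x_2$ and $x_3$.

\begin{lemma}\label{lem:route}
If $\nu(T)-\nu(\Phi)\in\Gamma_G$, then $T$ has a route.
\end{lemma}

\begin{proof}
Consider the smallest down-set of chords that contains all chords below a pivot in $T$, and that contains the head of each arrow carried by a column of $T$ whenever it contains the tail. Let $U$ be its complement. If there is no route, then $\Phi\in U$, and Lemma~\ref{lem:hall} gives $g_U(\nu(T))\ge1$. We show that $g_U(\nu(T))\le0$.

Fix a tree for one lift of each column, and shift it to obtain trees for the other lifts. By \eqref{eq:tree}, it suffices to show that the tree of each such lift $X$ has at least as many edges as vertices with label $(0,b,c)$, $(b,c)\in U$. If $x_1\le0$ there are no such vertices, since otherwise $X$ would be a pivot above a chord in $U$.

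So let $x_1\ge1$, and root the tree at a vertex whose label has first entry $\ge1$. Take a vertex labelled $(0,\beta',\gamma')$ with $(\beta',\gamma')\in U$, and the edge leading from it towards the root. The labels of this vertex and of the root both have first entry $\ge0$ and second entry $\ge2$. So the edge has label $(0,\beta,\gamma)$ for a chord $(\beta,\gamma)\le(\beta',\gamma')$. It remains to see that $(\beta,\gamma)\in U$. This follows once we show that, if the two chords differ, the column carries the arrow between them.

Position $1$ has the side of the root. Position $2$ has the other side if $\beta'>\beta$, and so does position $3$ if $\gamma'>\gamma$. By \eqref{eq:side}, $\beta'>\beta$ implies $x_1<\beta$, and $\gamma'>\gamma$ implies $x_3<n$.

\textbf{Case 1.} $x_1<\beta$ and $x_3<n$. This is type 1.

\textbf{Case 2.} $x_1\ge\beta$. Then $\beta'=\beta$, $\gamma'>\gamma$ and $x_3<n$. Position $2$ has the side of the root, so $x_2<\gamma$. This is type 2.

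\textbf{Case 3.} $x_3\ge n$. Then $\gamma'=\gamma$, $\beta'>\beta$ and $x_1<\beta$. Position $3$ has the side of the root, so $x_2<\gamma$. The column is $\{x_3-n<x_1<x_2\}$, and this is type 3.
\end{proof}

Take a nonempty reduced route with pivot $A=\{0,b,c\}$. Let its first arrow be $(\beta,\gamma)\to(\beta',\gamma')$, with carrier $X$. The tail is $\le A$ and the head is not, so $X\ne A$. In type 2 we have $c<\gamma'$, and in type 3 we have $b<\beta'$. We will replace $A,X$ by a new pivot $A'$ and a column $B$, in one of three ways:
\[
\begin{array}{lll}
\text{(E1)}&A'=\{0,x_2,x_3\},&B=\{x_1,b,c\};\\
\text{(E2)}&A'=\{0,b,x_3\},&B=\{x_1,x_2,c\};\\
\text{(E3)}&A'=\{0,x_3,c\},&B=\{x_1,x_2,b\}.
\end{array}
\]
An exchange is \emph{valid} if $AX\equiv A'B$. Let $\beta_0$ be the least first entry of a chord, and $\gamma_0$ the least second entry. An arrow of type 2 is \emph{low} if its carrier has $x_2<\gamma_0$.

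\begin{lemma}\label{lem:step}
In type 1 the exchange {\rm(E1)} is valid, and in type 3 the exchange {\rm(E3)} is valid. In type 2 with $b<\gamma$, {\rm(E2)} is valid. In type 2 with $b\ge\gamma$, either {\rm(E1)} or {\rm(E2)} is valid, or else the arrow is low and $\beta=\beta_0$.
\end{lemma}

\begin{proof}
The first three claims are Lemma~\ref{lem:swap}(b) for $F=(0,\beta,\gamma)$, where in type 3 we use the lift $(x_2,x_3,x_1+n)$. In the remaining case
\[
2\le\beta\le x_1<x_2<\gamma\le b<c<\gamma'\le x_3 .
\]
The meet and join of $A$ and $X$ are $(0,x_2,c)$ and $(x_1,b,x_3)$. For a face lift $E$ below the join, consider the set of positions where $E$ exceeds the meet. It is not $\{1,3\}$, by Lemma~\ref{lem:swap}(a) for $F$ and the blocks $\{1,2\},\{3\}$. Going through the other subsets, we find that \eqref{eq:test} can fail for (E1) only at $\{1,2\}$, and for (E2) only at $\{2,3\}$.

Suppose that neither exchange is valid. Then there are face lifts $E,E'$ with
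\[
1\le e_1<x_2<e_2<e_3\le c,\qquad x_2<e'_2<c<e'_3<e'_1+n\le n .
\]
Since $e_2>\beta$, rule (W2) gives $e_1\ge2$. So $E$ and $E'$ are the first two faces of Definition~\ref{def:hex} for $(r,s,t)=(1,x_2,c)$. The third cannot exist. Hence no face lift below $Y=(x_2-1,x_2,n)$ has both first entry $\ge2$ and third entry $>c$.

In the tree of $Y$ these two conditions therefore define disjoint nonempty subtrees. An edge on the path between them has a label $(d_1,d_2,d_3)$ with $d_1\le1$ and $d_3\le c$, and positions $1$ and $3$ have different sides. By \eqref{eq:side} we get $n<d_1+n$, so $d_1=1$. We also get $d_3>x_2$, since otherwise $y_1\ge d_2$ and $y_2\ge d_3$.

By (W2) every chord is $\ge(d_2,d_3)$. Thus $x_2<\gamma_0$ and $d_2\le\beta_0\le\beta$. If $d_2<\beta$, the elements $0,1,\beta,d_3$ violate the weak separation of $\{0,\beta,\gamma'\}$ and $\{1,d_2,d_3\}$. So $\beta=\beta_0$.
\end{proof}

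A column may carry several arrows of a route, so we must check that an exchange does not destroy the later ones.

\begin{lemma}\label{lem:persist}
Make an exchange as in Lemma~\ref{lem:step}. Every arrow carried by $A$ or $X$ whose head is below neither $A$ nor $A'$ is carried by $A'$ or $B$, with the same type. In type 2 the middle entry of its carrier is unchanged. Hence a proper final segment of the arrows forms a reduced route with pivot $A'$.
\end{lemma}

\begin{proof}
Let the arrow be $(p,q)\to(p',q')$. If $A$ carries it, then it has type 3.

\textbf{(E1).} Heads of types 1 and 2 carried by $X$ are $\le A'$. Arrows of type 3 pass from $X$ to $A'$ and from $A$ to $B$.

\textbf{(E2).} If $A$ carries the arrow, then $p>b\ge\beta$ and $q>c\ge\gamma$. By (W1), $p\ge\gamma>x_2$, so $B$ carries it. If $X$ carries it with type 3, then $p>\beta$ and $q>\gamma'$. By (W1), $p\ge\gamma'>b$, so $A'$ carries it. If $X$ carries it with type 1 or 2, then $\beta\le b<p'\le x_2<\gamma$, because the head is not below $A'$. By (W1), $q'\le\gamma\le c$, so $B$ carries it.

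\textbf{(E3).} Here $x_2<\beta\le b<x_3<\gamma\le c$. Heads of types 1 and 2 carried by $X$ are $\le A$. If $A$ carries the arrow, then $p\ge\gamma>x_3$ as before, so $A'$ carries it. If $X$ carries it with type 3, then $p'\le x_3<\gamma\le c<q'$, because the head is not below $A'$. By (W1), $p'\le\beta\le b$, so $B$ carries it.

In all cases $(\beta',\gamma')\le A'$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:remove}]
Choose a reduced route and make valid exchanges for as long as Lemma~\ref{lem:step} provides them. If the route becomes empty, its pivot is $\Phi$ and we are done. Otherwise we reach a pivot $A=\{0,b,c\}$ and a low first arrow with tail $(\beta,\gamma)$, where $\beta=\beta_0$ and $\gamma\le b$.

\smallskip
\textbf{Step 1. We may assume that no later arrow is low.} Let the last low arrow have head $(p',q')$ and carrier $X$. Then $p'\le x_1<x_2<\gamma_0\le\gamma\le b$. The route is reduced, so $q'>c>\gamma$. Now (W1) gives $p'\le\beta$, so $p'=\beta$. Hence $X$ carries $(\beta,\gamma)\to(\beta,q')$ with type 2, and we start the route with this arrow.

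\smallskip
\textbf{Step 2. We borrow a column.} Append the face $F=\{0,\beta,\gamma\}$ to the tableau, and use it as the pivot in place of $A$. Since $\beta<\gamma$, (E2) is valid. It produces the pivot $\{0,\beta,x_3\}$ and the column $Q=\{x_1,x_2,\gamma\}$. By Lemma~\ref{lem:persist} no remaining arrow ever becomes low. So the exchanges continue until the pivot is $\Phi$, and we obtain $TF\equiv\Phi\,T'$ for a tableau $T'$. Throughout, no remaining head is below $A$ or any pivot used so far.

\smallskip
\textbf{Step 3. We return the column.} We follow three distinct columns through Step 2. Each has a lift above $(0,\beta,\gamma)$ that agrees with it in one position.

\emph{The entry $\gamma$.} The column $Q$ carries no arrow of type 3, by (W1) for the chord $(\beta,\gamma)$. Its other heads are $\le(x_2,\gamma)\le A$. So $Q$ is never changed.

\emph{The entry $0$.} The column $A$ can be used only as a carrier of type 3. Then (E3) lowers its last entry. So it keeps the form $\{0,b,c^*\}$ with $\gamma\le b<c^*\le c$.

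\emph{The entry $\beta$.} At first it lies in the pivot $\{0,\beta,c^*\}$, with $c^*\ge\gamma$. For an arrow of type 2 we use (E2), as $\beta<\gamma_0$, and the pivot keeps this form. Since $\beta<n-2$, we eventually meet an arrow of type 1 or 3, and we then follow the resulting column $B$.
\begin{itemize}
\item After type 3 we have $B=\{w_1<w_2<\beta\}$, with lift $(w_2,\beta,w_1+n)$. It carries no arrows, because $\beta=\beta_0$.
\item After type 1 we have $B=\{w<\beta<c^*\}$. Its heads of types 1 and 2 are below an earlier pivot. If it carries an arrow of type 3 with tail $(p,q)$, then $p\ge\gamma$ by (W1), and (E3) lowers $c^*$ to a value $\ge p$. So $B$ keeps its form, with $c^*\ge\gamma$.
\end{itemize}

Lemma~\ref{lem:three} applies to these three columns of $T'$. Hence $\nu(T)-\nu(\Phi)=\nu(T')-\nu(F)$ is the value of a tableau.
\end{proof}

\begin{example}
Let $n=7$, with non-frozen faces $024$, $026$, $046$, $124$, $245$, $246$. The tableau $045\cdot236\cdot015$ has a route with pivot $045$ and arrows $(2,4)\to(2,6)\to(5,6)$, of types 2 and 3. The face $245$ obstructs (E1) and the face $046$ obstructs (E2). After borrowing $024$ we find
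\[
024\cdot236\equiv026\cdot234,\qquad 026\cdot015\equiv056\cdot012 .
\]
Lemma~\ref{lem:three} gives $045\cdot012\cdot234\equiv024\cdot023\cdot145$. Thus $045\cdot236\cdot015\equiv056\cdot023\cdot145$.
\end{example}

\section{Toric degenerations of $\Gr(3,n)$}\label{sec:three}

We can now prove the classification.

\begin{theorem}\label{thm:main}
For a reduced plabic graph $G$ for $\Gr(3,n)$, the following are equivalent.
\begin{enumerate}
\item[(i)] The graph $G$ is not hexagonal.
\item[(ii)] The Pl\"ucker variables are a Khovanskii basis.
\item[(iii)] The ideal $\init_G(I_{3,n})$ is prime.
\item[(iv)] For every $d\ge1$, each lattice point of $d\Delta_G$ is a sum of $d$ lattice points of $\Delta_G$.
\item[(v)] Each lattice point of $2\Delta_G$ is a sum of two lattice points of $\Delta_G$.
\item[(vi)] The polytope $\Delta_G$ is integral.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), and let $F=(\alpha,\beta,\gamma)$ be a face lift. Apply Lemma~\ref{lem:three} to the frozen lifts
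\[
(\alpha,\alpha+n-2,\alpha+n-1),\qquad(\beta-1,\beta,\beta+n-2),\qquad(\gamma-2,\gamma-1,\gamma).
\]
It shows that $-\nu(F)$ becomes the value of a tableau after adding three frozen values. Every $u\in\Gamma_G$ is an integer combination of values of faces. So $u+\nu(\Phi_1)+\dots+\nu(\Phi_m)$ is the value of a tableau for some frozen faces $\Phi_j$. All the partial sums $u+\nu(\Phi_1)+\dots+\nu(\Phi_j)$ lie in $\Gamma_G$. Hence Proposition~\ref{prop:remove} removes the $\Phi_j$ one by one, and (ii) follows.

The matrix with columns $\nu(I)$ has full rank by Theorem~\ref{thm:JKS}(c). For such valuations, the equivalence of (ii) and (iii) is the main theorem of \cite{Bos}. By Theorems~\ref{thm:RW} and \ref{thm:JKS}(c), (ii) is equivalent to (iv), which implies (v) and (vi).

Finally, suppose that $G$ is hexagonal. By Lemma~\ref{lem:trace} and Proposition~\ref{prop:minor} below, $\Gamma_G$ has an element of degree two outside the cone spanned by the $\nu(I)$. So (v) and (vi) both fail.
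\end{proof}

We prove the obstruction for arbitrary $k$. Let $D,S\subseteq[n]$ be disjoint, with $|D|=k-3$ and $|S|=6$. Number the elements of $S$ by $1,\dots,6$ in cyclic order, from any starting point. The lifts of the sets $D\cup I$, for $3$-subsets $I\subseteq S$, form a lattice $\mathcal L$. Their functions $h$ are a fixed function coming from $D$ plus the functions $h$ of the lifts of the sets $I$. This identifies $\mathcal L$, with its order and its shift, with the lifts of $3$-subsets of $[6]$. The \emph{trace} of a lift is the smallest member of $\mathcal L$ above it.

\begin{definition}
The graph $G$ has a \emph{hexagonal minor} if, for some $D$ and $S$, each of
\[
K_1=(2,4,5),\qquad K_2=(1,4,6),\qquad K_3=(2,3,6)
\]
is the trace of a face lift.
\end{definition}

\begin{lemma}\label{lem:trace}
If $k=3$ and $G$ is hexagonal, then $G$ has a hexagonal minor.
\end{lemma}

\begin{proof}
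The open arcs in Definition~\ref{def:hex} are nonempty, so $S=\{r,\,s-1,\,s,\,t-1,\,t,\,r+n-1\}$ has six elements. A lift with first entry in $(r,s)$ and the other two in $(s,t]$ has trace $(s-1,t-1,t)$, which is $K_1$. The other two faces give $K_2$ and $K_3$ in the same way.
\end{proof}

\begin{proposition}\label{prop:minor}
Let $k$ be arbitrary. If $G$ has a hexagonal minor, then $\Gamma_G$ has an element of degree two outside the cone spanned by the $\nu(I)$. In particular $\Delta_G$ is not integral.
\end{proposition}

\begin{proof}
In $\mathcal L$ put $\lambda=(1,3,5)$ and $\mu=(2,4,6)$. Let $M$ be the kernel of the map $\bigoplus_jM_{K_j}\to M_\mu$ of degree zero given by the three inclusions. It is a graded module of rank two. The maps $M_E\to M$ of degree zero form a space of dimension
\[
N(E)=\max\bigl(0,\ \#\{j:E\le K_j\}-1\bigr),
\]
which depends only on the trace of $E$. The module $M_{J_0}$ is the projective module at $0$. So, computing degree by degree, formula \eqref{eq:count} holds for $\kappa(J,M)$ with $N(E)$ in place of $[E\le X]$.

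Suppose that $\nu(M)=\sum c_I\,\nu(I)$ with $c_I\ge0$, so that $\sum c_I=2$. For the frozen face starting at $m+1$, the number $\kappa(J,I)$ is $|I\cap[m]|$ plus a constant. For frozen lifts $E$ we have $N(E)=[E\le\lambda]+[E\le\mu]$. Comparing frozen coordinates, we see that $\sum_{I\ni i}c_I$ equals $2$ for $i\in D$ and $0$ for $i\notin D\cup S$. So only sets between $D$ and $D\cup S$ occur.

For $j\in\ZZ/3$, represented by $1,2,3$, let $L_j$ be the smallest member of $\mathcal L$ with $j$th entry at least $2j$. It is the trace of a frozen lift, and $K_j=L_j\vee L_{j+1}$. By \eqref{eq:count} there is a linear function $\psi$ such that
\[
\psi(\nu(X))=\sum_{j}\sum_{a\in\ZZ}\bigl([\sigma^aL_j\le X]-[\sigma^aK_j\le X]\bigr)\qquad\text{for }X\in\mathcal L,
\]
and such that the same formula with $N$ gives $\psi(\nu(M))$.

We have $\sigma^aL_j\le X$ exactly when $a\le j-1-h_X(2j-1)$, where $h_X$ is computed in $[6]$. Hence $\psi(\nu(X))$ counts the pairs $23$, $45$, $61$ contained in $X$, and is at most $1$. This gives $\psi(\nu(M))\le2$.

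On the other hand $N(L_j)=1$ and $N(K_j)=0$. For $a<0$ both $\sigma^aL_j$ and $\sigma^aK_j$ are below $\lambda$, and for $a>0$ neither is below $\mu$. So $\psi(\nu(M))=3$, a contradiction.
\end{proof}

\begin{corollary}
Every non-hexagonal plabic graph gives a Gr\"obner degeneration of $\Gr(3,n)$, in its Pl\"ucker embedding, to the projectively normal toric variety of $\Delta_G$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}(ii), the quotient by $\init_G(I_{3,n})$ is $\CC[\Gamma_G]$ \cite{KM,Bos}. This ring is normal by Theorem~\ref{thm:JKS}(c).
\end{proof}

\begin{remark}
Taking complements and then reflecting preserves weak separation and the function $\kappa$. So Theorem~\ref{thm:main} also classifies the toric degenerations of $\Gr(n-3,n)$ from plabic graphs.
\end{remark}

\begin{example}\label{ex:block}
Triangulate a polygon with vertices $1,\dots,n-1$. The sets $\{a,b,n\}$, for the sides and diagonals $ab$, form a maximal weakly separated collection together with the frozen sets. The three faces of a hexagon are not frozen and have no common element. So each triangulation, in either convention, gives a toric degeneration.

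The fans recover the block diagonal matching fields of size $3\times n$ from \cite{MS,CM}. In the reflected convention,
\[
\kappa(\{a<b<n\},\{i<j<l\})=2-[\,i\le a,\ j\le b\,]-[\,i\le b\,].
\]
The matching field $\mathcal B_\ell$ puts $(\rho_1,\rho_2)=(j,i)$ in the first two rows if $i\le\ell<j$, and $(i,j)$ otherwise. For the fan at $\ell$, the quantity $2-\kappa$ equals $[\rho_1\le b]+[\rho_2\le b]$ on a side $(b-1,b)$. It equals $[\rho_1\le v]+[\rho_2\le\ell]$ on the diagonal joining $\ell$ and $v$. The frozen coordinates depend only on the content. So row-wise equal tableaux have the same value. The two toric ideals have the same dimension, and hence agree up to rescaling the variables.
\end{example}

\section{Toric degenerations of higher Grassmannians}\label{sec:higher}

Theorem~\ref{thm:main} and Proposition~\ref{prop:minor} lead to the following question.

\begin{question}\label{q}
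For $4\le k\le n-4$, does every plabic graph without a hexagonal minor give a toric degeneration of $\Gr(k,n)$?
\end{question}

We do not know the answer. We can, however, treat a large class of graphs for every $k$.

\begin{theorem}\label{thm:two}
Suppose that every face of $G$ is a union of at most two cyclic intervals. Then the Pl\"ucker variables are a Khovanskii basis. Hence $\init_G(I_{k,n})$ is toric, and $\Delta_G$ is integral with the integer decomposition property.
\end{theorem}

\begin{proof}
Take $\nu(M)\in\Gamma_G$ and a sequence \eqref{eq:pres}. Choose a matching as in Lemma~\ref{lem:hall} for each $i$. Their union is a bipartite graph on the summands of $W_1$ and $W_0$. Each face has at most two ends, so each summand of $W_1$ has at most two neighbours.

Define a new map $W_1\to W_0$ whose components are general scalar multiples of the generators of $\Hom(M_J,M_{J'})$ along the edges of this graph, and are zero elsewhere. Modulo $z$ it is injective on socles, because of the matchings. So it is injective, and its cokernel $M'$ is free over $R$. Moreover $\nu(M')=\nu(W_0)-\nu(W_1)=\nu(M)$.

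The module $M'$ is a direct sum over the connected components of the graph. Suppose that a component has $p$ summands of $W_0$ and $q$ summands of $W_1$. It has at least $p+q-1$ edges and at most $2q$, so its summand of $M'$ has rank $p-q\le1$. By Theorem~\ref{thm:JKS}(a), $M'$ is a sum of modules $M_I$. Thus $\nu(M)$ is the value of a tableau. The remaining claims follow as in Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
Theorem~\ref{thm:two} covers all graphs for $\Gr(2,n)$. For general $k$ it covers at least $2^{(k-1)(n-k-1)/2}$ collections. To see this, let $1\le a<k$ and $1\le g<n-k$, and put
\[
J(a,g,s)=\{s,\dots,s+a-1\}\cup\{s+a+g,\dots,s+g+k-1\}.
\]
Choose integers $s(a,g)\ge1$ so that $H=2s+a+g$ changes by $\pm1$ between neighbouring points of the grid. For $s\equiv1$, the sets $J(a,g,s(a,g))$ and the frozen sets form the rectangles collection of \cite{RW}. Raising $s$ by one at a local minimum of $H$ is a square move, and every choice of $s$ is reached by such moves. So every choice gives a maximal weakly separated collection. Keeping $H$ constant on the smaller parity class of the grid leaves two choices at each remaining point, and these give distinct collections.
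\end{example}

\end{document}
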